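\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\R P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title{\v{C}ech nerves and sums-of-squares formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Isaksen proved that Davis's $BP2$ conditions on
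sums-of-squares formulas hold over every field of characteristic other
than $2$.  We give a short proof that involves no passage to
characteristic zero and no model categories.  It applies to every
$2$-local cohomology theory of finite type, whether complex-oriented
or not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a field $F$.  One says that $F$ admits a \dfn{sums-of-squares
formula} of type $[r,s,n]$ if there are bilinear forms
$z_1,\ldots,z_n$ on $F^r\times F^s$ such that
\[
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1(x,y)^2+\cdots+z_n(x,y)^2
\]
as polynomials.  Deciding which types occur is Hurwitz's problem; see
\cite{Sh} for its history.  The subject of this paper is a necessary
condition that Dugger and Isaksen \cite{DI3} established by means of
\'etale homotopy theory.  We show that it follows from the mod $2$
\'etale cohomology of affine quadrics by a Postnikov truncation and
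the five lemma.

\medskip

Hopf \cite{Ho} observed that a formula over $\R$ produces an axial map
\[ \RP^{r-1}\times\RP^{s-1}\ra\RP^{n-1}, \]
that is, a map which agrees up to homotopy in $\RP^\infty$ with the
multiplication $\mu\colon\RP^\infty\times\RP^\infty\ra\RP^\infty$.  So
if a cohomology class $\alpha$ on $\RP^\infty$ vanishes on
$\RP^{n-1}$, then $\mu^*\alpha$ must vanish on
$\RP^{r-1}\times\RP^{s-1}$.  Hopf used mod $2$ cohomology.  Astey
\cite{As} and Davis \cite{Da} obtained finer obstructions from
theories derived from complex cobordism.

Over other fields a separate argument is required.  The answer to
Hurwitz's problem does depend on the field: Zhang and Zhu \cite{ZZ}
found a type that occurs over $\C$ but not over $\R$.  Lynn \cite{Ly}
showed that algebraically closed fields of characteristics $0$ and $p$
behave alike, but only for $p$ large in terms of the type.  In
arbitrary odd characteristic, Hopf's condition was proved in
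\cite{DI1}, conditions from $K$-theory in \cite{DI2} and \cite{X}, and
Davis's condition in \cite{DI3}.  We know of no other proof of the
last result.

\medskip

Write $DQ_n$ for the complement in $\PP^n$ of the quadric
$x_0^2+\cdots+x_n^2=0$.  A formula over $F$ gives a morphism
$DQ_{r-1}\times DQ_{s-1}\ra DQ_{n-1}$ \cite{SS,DI1}.  The method of
\cite{DI3} is to identify the $2$-adic \'etale homotopy types of these
varieties with those of real projective spaces and their products.
The varieties are lifted to the Witt vectors, specialization theorems
are extended to a class of non-proper schemes, and the result is
compared with the complex points.  This gives a zig-zag of
equivalences, which is then handled with model structures on
pro-spaces and pro-spectra.

Our observation is that no such identification is needed.  Hopf's
argument asks only which classes on $\RP^\infty$ vanish on $DQ_n$, and
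this is decided by a connectivity bound and a dimension bound.  The
proof runs as follows.

\begin{enumerate}[(1)]
\item The affine sphere is a double cover of $DQ_n$ whose \v{C}ech
nerve is $\RP^\infty$.  On these nerves, a sums-of-squares formula
induces the map $\mu$ itself.
\item Let $E$ be a spectrum whose homotopy groups are finite
$2$-groups, zero in large degrees.  A class in $E^0(\RP^\infty)$
vanishes on the nerve of some finer cover of $DQ_n$ exactly when it
becomes zero in the $n$th Postnikov section of $E$.  The same
criterion decides whether it vanishes on $\RP^n$.
\item By the K\"unneth formula, (2) can be applied to
$DQ_{r-1}\times DQ_{s-1}$ one factor at a time.
\end{enumerate}

These steps recover the conclusion of Hopf's argument for a large
class of theories.

\begin{thm}
\label{thm:transfer}
Assume that $\chara(F)\neq2$ and that $F$ admits a sums-of-squares
formula of type $[r,s,n]$, with $r,s,n\geq2$.  Let $E$ be a spectrum
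each of whose homotopy groups is a finitely generated
$\Z_{(2)}$-module.  If $\alpha\in E^q(\RP^\infty)$ vanishes on
$\RP^{n-1}$, then $\mu^*\alpha$ vanishes on
$\RP^{r-1}\times\RP^{s-1}$.
\end{thm}

The case $E=BP$ gives the main theorem of \cite{DI3}.

\begin{thm}[Dugger--Isaksen]
\label{thm:main}
Let $\max\{a,b\}<m\leq a+b$.  If a field of characteristic other than
$2$ admits a sums-of-squares formula of type $[2a+1,2b+1,2m-1]$, then
\[
\bigl[(-1)^a\tbinom{m}{a},\ (-1)^{a-1}\tbinom{m}{a-1},\ \ldots,\
(-1)^{m-b}\tbinom{m}{m-b}\bigr]
\]
is an integer linear combination of the coefficient vectors of the
relations in Theorem~\ref{thm:Davis}.
\end{thm}

To take the example from \cite{DI3}, the type $[11,15,17]$ gives the
vector $[-126,126,-84,36]$, and the relations are $[2,0,0,0]$,
$[0,2,2,2]$, $[0,0,4,4]$ and $[0,0,0,2]$.  The two middle entries of
each relation agree modulo $4$, while $126$ and $-84$ do not.  This
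type therefore occurs only in characteristic $2$.

\begin{remark}
The argument of \cite{DI3} is written for complex-oriented theories,
and its authors ask whether the $tmf$ obstructions of \cite{BDM} hold
in characteristic $p$.  Theorem~\ref{thm:transfer} requires neither an
orientation nor a product on $E$.  In particular, every obstruction of
the stated form in $tmf_{(2)}$ holds in all odd characteristics.
\end{remark}

Several of our tools are borrowed.  Studying a variety through the
nerves of its covers is the basic idea of \'etale homotopy theory
\cite{AM,Su}, and generalized cohomology theories were applied in that
setting by Friedlander \cite{Fr}.  Bringing this to bear on sums of
squares is the idea of \cite{DI3}, where one also finds reduction
modulo a power of $2$ and induction on the order of the homotopy
groups.  Playing connectivity against dimension is familiar from
Dold's proof of the Borsuk--Ulam theorem \cite{Do}.  What we add is
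steps (2) and (3), which take the place of the comparison with
characteristic zero.

Apart from elementary stable homotopy theory, we quote five standard
facts about \'etale cohomology, listed in Section~\ref{sec:etale}.
Like \cite{DI3}, we also quote Davis's computation of
$BP2^{2m}(\RP^{2a}\times\RP^{2b})$, which is the source of the
relations in Theorem~\ref{thm:main}.  No result proved in
\cite{DI1,DI2,DI3} is used.

\subsection{Organization}
Section~\ref{sec:BP} recalls the topological calculations.
Section~\ref{sec:main} defines nerves and deduces both theorems from
Propositions~\ref{prop:one} and~\ref{prop:two}.  These two
propositions are proved in Section~\ref{sec:etale}, using two lemmas
from Section~\ref{sec:systems}.


\section{Brown--Peterson cohomology of projective spaces}
\label{sec:BP}

The material in this section is due to Astey \cite{As} and Davis
\cite{Da}.  Here and below, the cohomology of a space is unreduced.

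Let $BP$ be the Brown--Peterson spectrum at the prime $2$, so that
$\pi_*BP=\Z_{(2)}[v_1,v_2,\ldots]$ with $v_i$ in degree $2(2^i-1)$.
Let $X\in BP^2(\RP^\infty)$ be the first Chern class of the
complexified tautological line bundle.  Its restrictions are also
called $X$, and its two pullbacks to a product of projective spaces
are called $X_1$ and $X_2$.

\begin{lemma}
\label{lem:BP}
\mbox{}
\begin{enumerate}[(a)]
\item $X^e$ vanishes on $\RP^j$ when $2e>j$.
\item On $\RP^{r-1}\times\RP^{s-1}$, the class $\mu^*X$ is a unit
multiple of $X_1-X_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $BP$ is connective, $BP^q(\RP^j)=0$ for $q>j$.  This gives (a).

Let $\Phi$ be the formal group law of $BP$.  The map $\mu$ classifies
the tensor product of real line bundles, so $\mu^*X=\Phi(X_1,X_2)$.
The square of a real line bundle is trivial, so $\Phi(X_2,X_2)=0$.
Now $\Phi(x,y)-\Phi(y,y)=(x-y)u(x,y)$ for a power series $u$ with
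constant term $1$, and $u(X_1,X_2)$ is a unit because $X_1$ and $X_2$
are nilpotent.
\end{proof}

Killing $v_3,v_4,\ldots$ gives a map $BP\ra BP2$.  We use the same
names for monomials in $X_1,X_2$ and for their images in
$BP2$-cohomology.  The next statement is \cite[Thm.~1.4]{Da}, in the
notation of \cite[Sec.~2]{DI3}.

\begin{thm}[Davis]
\label{thm:Davis}
Let $\max\{a,b\}<m\leq a+b$.  Put $d=a+b-m$ and
$t=d+1-\lfloor\frac{d+1}{3}\rfloor$.  The abelian group
$BP2^{2m}(\RP^{2a}\times\RP^{2b})$ has a presentation with generators
$w_i=X_1^{a-i}X_2^{m-a+i}$ for $0\leq i\leq d$, and with the following
relations:
\begin{enumerate}[(a)]
\item $2w_0=0$;
\item $\displaystyle 2^{\lfloor (i+2)/2\rfloor}
\sum_{j=0}^{d-i}\tbinom{c+j}{c}w_{i+j}=0$ for $1\leq i<t$, where
$c=\lfloor\frac{i-1}{2}\rfloor$;
\item $2^{d+1-i}w_i=0$ for $t\leq i\leq d$.
\end{enumerate}
\end{thm}


\section{The main results}
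\label{sec:main}

A formula over $F$ is also a formula over its algebraic closure.  From
now on we therefore work over an algebraically closed field $k$ with
$\chara(k)\neq2$.  A variety means a separated $k$-scheme of finite
type.

\subsection{Nerves of covers}
\label{sub:nerves}

A \dfn{cover} of an affine variety $Y$ is a surjective \'etale map
$U\ra Y$ with $U$ affine.  Let $U^{[j]}$ be the $(j+1)$-fold fiber
power of $U$ over $Y$.  The \dfn{nerve} $NU$ is the geometric
realization of the simplicial set $j\mapsto\pi_0(U^{[j]})$, where
$\pi_0$ denotes the set of connected components.  It is a CW complex
of finite type, meaning that it has finitely many cells in each
dimension.

Suppose that $U'$ is a cover of $Y'$ and that $f\colon Y'\ra Y$ is a
morphism.  Any lift $g\colon U'\ra U$ of $f$ induces a map
$NU'\ra NU$, and \emph{any two lifts of $f$ induce homotopic maps}.
Indeed, a simplicial homotopy between the maps induced by $g$ and $g'$
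is obtained by applying $\pi_0$ to the morphisms
\[
(u_0,\ldots,u_j)\mapsto(gu_0,\ldots,gu_{i-1},g'u_i,\ldots,g'u_j),
\qquad 0\leq i\leq j+1.
\]
When $f$ is the identity and a lift exists, we say that $U'$
\dfn{refines} $U$.  A cohomology class on $NU$ then has a well-defined
pullback to $NU'$.  Any two covers of $Y$ have a common refinement,
namely their fiber product.

If $U$ and $V$ are covers of $Y$ and $Y'$, then $U\times V$ is a cover
of $Y\times Y'$.  Products of connected varieties over $k$ are
connected, so
\[ N(U\times V)=NU\times NV. \]

\begin{ex}
\label{ex:sphere}
For $n\geq1$, let $S_n\subset\A^{n+1}$ be the sphere
$x_0^2+\cdots+x_n^2=1$.  It is irreducible, and it is a principal
$\{\pm1\}$-cover of the affine variety $DQ_n$.  Hence $S_n^{[j]}$ is a
disjoint union of copies of $S_n$.  There is one copy for each
sequence of signs $(\epsilon_1,\ldots,\epsilon_j)$, consisting of the
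tuples $(u_0,\ldots,u_j)$ with $u_i=\epsilon_iu_{i-1}$.  The nerve is
thus the bar construction on the group $\{\pm1\}$, and we identify
\[ NS_n=B\{\pm1\}=\RP^\infty. \]
Under this identification, $\mu$ is induced by multiplication of
signs.
\end{ex}

\begin{defn}
A spectrum $E$ is \dfn{small} if each $\pi_iE$ is a finite $2$-group
and $\pi_iE=0$ for all sufficiently large $i$.
\end{defn}

A small spectrum may have homotopy in infinitely many negative
degrees.  We need two properties of nerves, both proved in
Section~\ref{sec:etale}.

\begin{prop}
\label{prop:one}
Let $E$ be small, let $T$ be a CW complex of finite type, and let
$n\geq1$.  A class in $E^q(\RP^\infty\times T)$ vanishes on
$\RP^n\times T$ if and only if it vanishes on $NU\times T$ for some
cover $U$ of $DQ_n$ refining $S_n$.
\end{prop}

\begin{prop}
\label{prop:two}
Let $E$ be small, and let $U_0$ and $V_0$ be covers of affine
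varieties $Y$ and $Y'$.  If a class in $E^q(NU_0\times NV_0)$ vanishes
on the nerve of some refinement of $U_0\times V_0$, then it vanishes
on $NU\times NV$ for some refinements $U$ of $U_0$ and $V$ of $V_0$.
\end{prop}

\subsection{The main argument}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The forms $z_1,\ldots,z_n$ define a morphism
\[ z\colon S_{r-1}\times S_{s-1}\ra S_{n-1}. \]
By bilinearity, $z(\epsilon x,\delta y)=\epsilon\delta\,z(x,y)$ for
all signs $\epsilon$ and $\delta$.  So $z$ is a lift of a morphism
$f\colon DQ_{r-1}\times DQ_{s-1}\ra DQ_{n-1}$, and by
Example~\ref{ex:sphere} the map it induces on nerves is $\mu$.

Assume first that $E$ is small.  Proposition~\ref{prop:one}, with $T$
a point, provides a cover $W$ of $DQ_{n-1}$ refining $S_{n-1}$ such
that $\alpha$ vanishes on $NW$.  Then
\[ W'=(S_{r-1}\times S_{s-1})\times_{DQ_{n-1}}W \]
is a cover of $DQ_{r-1}\times DQ_{s-1}$ refining
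$S_{r-1}\times S_{s-1}$.  The square
\[
\xymatrix{
NW' \ar[r]\ar[d] & \RP^\infty\times\RP^\infty \ar[d]^{\mu} \\
NW \ar[r] & \RP^\infty
}
\]
commutes up to homotopy, since both composites come from lifts
$W'\ra S_{n-1}$ of $f$.  Thus $\mu^*\alpha$ vanishes on $NW'$.  By
Proposition~\ref{prop:two}, it vanishes on $NU\times NV$ for some
refinements $U$ of $S_{r-1}$ and $V$ of $S_{s-1}$.  By
Proposition~\ref{prop:one} with $T=NV$, it vanishes on
$\RP^{r-1}\times NV$.  By the same proposition in the second variable,
with $T=\RP^{r-1}$, it vanishes on $\RP^{r-1}\times\RP^{s-1}$.

Now let $E$ be as in the theorem.  After suspending $E$ we may take
$q=0$.  Put $M=\RP^{r-1}\times\RP^{s-1}$, and let $\beta\in E^0(M)$ be
the restriction of $\mu^*\alpha$.  For $j\geq1$, let $E/2^j$ be the
cofiber of multiplication by $2^j$ on $E$, and let $E'$ be obtained
from $E/2^j$ by killing the homotopy groups in degrees above $\dim M$.
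The spectrum $E'$ is small, so $\beta$ maps to zero in $(E')^0(M)$ by
the case just treated.  The map $(E/2^j)^0(M)\ra(E')^0(M)$ is
injective for dimension reasons, and therefore $\beta\in2^jE^0(M)$.
This holds for every $j$.  Since $M$ is a finite complex, $E^0(M)$ is
a finitely generated $\Z_{(2)}$-module, so $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities force $a,b\geq1$ and $m\geq2$.  By
Lemma~\ref{lem:BP}(a), the class $\alpha=X^m$ vanishes on
$\RP^{2m-2}$.  Theorem~\ref{thm:transfer} for $E=BP$ and
Lemma~\ref{lem:BP}(b) now give $(X_2-X_1)^m=0$ in
$BP^{2m}(\RP^{2a}\times\RP^{2b})$.  We also have
$X_1^{a+1}=X_2^{b+1}=0$, again by Lemma~\ref{lem:BP}(a).  Expanding
and mapping to $BP2$, we find that
\[
\sum_{i=0}^{a+b-m}(-1)^{a-i}\tbinom{m}{a-i}\,w_i=0 .
\]
By Theorem~\ref{thm:Davis}, the vector of coefficients of this sum is
an integer combination of the relations.
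\end{proof}


\section{Generalized cohomology of systems of spaces}
\label{sec:systems}

This section is purely topological.  We write $H$ for the mod $2$
Eilenberg--Mac\,Lane spectrum, and $E\ra P_nE$ for the Postnikov
section that kills $\pi_iE$ for $i>n$.

By a \dfn{system} $K$ we mean a family of CW complexes $K_\lambda$,
indexed by a directed preordered set, with compatible homotopy classes
of maps $K_{\lambda'}\ra K_\lambda$ for $\lambda'\geq\lambda$.  A
single space is an example.  Put
\[ E^*(K)=\colim_\lambda E^*(K_\lambda). \]
A class on $K_\lambda$ is zero in $E^*(K)$ exactly when it vanishes on
some $K_{\lambda'}$.  Because directed colimits are exact, a cofiber
sequence of spectra gives a long exact sequence of these groups.

\begin{lemma}
\label{lem:five}
Let $K$ and $L$ be systems, and let $E$ be a small spectrum.
\begin{enumerate}[(a)]
\item If $H^i(K)=0$ whenever $\pi_iE\neq0$, then $E^0(K)=0$.
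\item Let $\theta\colon G^*(L)\ra G^*(K)$ be a homomorphism defined
for all spectra $G$, natural in $G$ and compatible with suspension.
Suppose that $\theta\colon H^i(L)\ra H^i(K)$ is bijective for $i<n$
and injective for $i=n$.  If $\pi_iE=0$ for $i>n$, then
$\theta\colon E^0(L)\ra E^0(K)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b) we prove in addition that $\theta$ is bijective on $E^j$ for
$j<0$.  For $j\leq0$, the group $E^j$ of a space does not change when
$E$ is replaced by its connective cover.  So we may assume that
$\bigoplus_i\pi_iE$ is finite, and we induct on its order.  The case
$E=0$ is trivial.

Otherwise, let $\pi_iE$ be the highest nonzero homotopy group.  A
subgroup of order $2$ in it determines a cofiber sequence
\[ \Sigma^iH\ra E\ra E', \]
where $\pi_*E'$ is the quotient of $\pi_*E$ by that subgroup.  The
assertions hold for $\Sigma^iH$ by hypothesis, since
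$(\Sigma^iH)^j=H^{i+j}$, and they hold for $E'$ by induction.  They
follow for $E$ from the long exact sequence in case (a), and from the
five lemma in case (b).
\end{proof}

The next lemma is the heart of the proof.  Its conclusion describes a
kernel in terms that do not mention $K$.

\begin{lemma}
\label{lem:kernel}
Let $K$ be a system with compatible homotopy classes of maps
$K_\lambda\ra\RP^\infty$.  Assume that
\begin{enumerate}[(i)]
\item $H^i(\RP^\infty)\ra H^i(K)$ is bijective for $i<n$ and injective
for $i=n$;
\item $H^i(K)=0$ for $i>n$.
\end{enumerate}
Then for every small spectrum $E$,
\[
\ker\bigl(E^0(\RP^\infty)\ra E^0(K)\bigr)
=\ker\bigl(E^0(\RP^\infty)\ra(P_nE)^0(\RP^\infty)\bigr).
\]
\end{lemma}

\begin{proof}
Form the commutative square
\[
\xymatrix{
E^0(\RP^\infty) \ar[r]\ar[d] & E^0(K) \ar[d] \\
(P_nE)^0(\RP^\infty) \ar[r] & (P_nE)^0(K).
}
\]
The bottom map is injective by (i) and Lemma~\ref{lem:five}(b).  The
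fiber of $E\ra P_nE$ is small and has homotopy only in degrees above
$n$, so the right map is injective by (ii) and
Lemma~\ref{lem:five}(a).  Hence the top and left maps have the same
kernel.
\end{proof}


\section{\'Etale cohomology of spheres and deleted quadrics}
\label{sec:etale}

For a variety $Y$, let $H^*(Y)$ denote \'etale cohomology with
coefficients in $\Z/2$.  If $Y$ is affine, let $\cN Y$ be the system
of nerves of its covers, ordered by refinement.  The simplicial mod
$2$ cochain complex of $NU$ is the \v{C}ech complex of $U\ra Y$ with
coefficients in $\Z/2$.  Moreover, every \'etale covering family of
$Y$ is refined by a finite family of affines, whose disjoint union is
a cover in our sense.  So $H^*(\cN Y)$ is the \v{C}ech cohomology of
$Y$ in the \'etale topology.

We use the following standard facts.

\begin{enumerate}[(1)]
\item (\v{C}ech cohomology \cite[III.2.7, III.2.17, V.1]{M}.)  For
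affine $Y$, the natural ring map $H^*(\cN Y)\ra H^*(Y)$ is an
isomorphism.  For each cover $U$ there is a spectral sequence
$E_1^{p,q}=H^q(U^{[p]})\Rightarrow H^{p+q}(Y)$, whose edge
homomorphism is the natural map $H^p(NU)\ra H^p(Y)$.
\item (Affine vanishing \cite[VI.7.2]{M}.)  If $Y$ is affine, then
$H^i(Y)=0$ for $i>\dim Y$.
\item (Homotopy invariance \cite[VI.4.20]{M}.)  A Zariski-locally
trivial bundle with fiber $\A^j$ induces an isomorphism on $H^*$.
\item (Purity \cite[VI.5.1]{M}.)  If $Z$ is a smooth closed subvariety
of pure codimension $c$ in a smooth variety $Y$, then
$H^i(Y)\ra H^i(Y-Z)$ is bijective for $i<2c-1$ and injective for
$i=2c-1$.
\item (K\"unneth formula \cite[Cor.~1.11]{De}.)  For any varieties $Y$
and $Y'$, the external product
$H^*(Y)\otimes H^*(Y')\ra H^*(Y\times Y')$ is an isomorphism.
\end{enumerate}

Only one computation is needed.  It is well known, and the proof is
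short.

\begin{lemma}
\label{lem:sphere}
$H^i(S_n)=0$ for $0<i<n$.
\end{lemma}

\begin{proof}
If $n=2c-1$, a linear change of coordinates puts $S_n$ in the form
$u\cdot v=1$, with $u,v\in\A^c$.  Where $u_j\neq0$ one can solve for
$v_j$, so projection to $u$ is an $\A^{c-1}$-bundle over $\A^c-0$.  By
(3) and (4), $H^i(S_n)\cong H^i(\A^c-0)\cong H^i(\A^c)=0$ for $0<i<n$.

If $n=2c$, put $S_n$ in the form $u\cdot v+w^2=1$.  The locus $Z$
where $u=0$ consists of two disjoint copies of $\A^c$, and projection
to $u$ makes $S_n-Z$ an $\A^c$-bundle over $\A^c-0$.  This bundle has
the section $\sigma(u)=(u,0,1)$.  By (4) and (3), the composite
\[ H^i(S_n)\ra H^i(S_n-Z)\xrightarrow{\ \sigma^*\ }H^i(\A^c-0) \]
is injective for $i<n$.  But $\sigma$ extends to a map $\A^c\ra S_n$,
so the composite factors through $H^i(\A^c)$, which is zero for $i>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
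Let $G$ be the function spectrum of maps from $T_+$ to $\Sigma^qE$, so
that $G^0(B)=E^q(B\times T)$ naturally in the space $B$.  We claim
that $G$ is small.  Since $\pi_*E$ is bounded above, the
Atiyah--Hirzebruch spectral sequence gives $\pi_iG=E^{q-i}(T)$ a
finite filtration by subquotients of the groups
$H^p(T;\pi_{p+i-q}E)$ with $p\geq0$.  These are finite $2$-groups
because $T$ has finite type, and all of them vanish when $i$ is large.
This proves the claim.

Let $K$ be the system of nerves of those covers of $DQ_n$ that refine
$S_n$.  We must show that the maps from $G^0(\RP^\infty)$ to
$G^0(\RP^n)$ and to $G^0(K)$ have the same kernel.  By
Lemma~\ref{lem:kernel}, it is enough to check conditions (i) and (ii)
for both $\RP^n$ and $K$.  For $\RP^n$ they are clear.

The system $K$ is cofinal in $\cN DQ_n$, so $H^*(K)=H^*(DQ_n)$ by (1).
As $DQ_n$ is affine of dimension $n$, condition (ii) follows from (2).
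For (i), take the spectral sequence in (1) for the cover $S_n$.  Each
$S_n^{[p]}$ is a disjoint union of copies of $S_n$, so by
Lemma~\ref{lem:sphere} the rows strictly between $0$ and $n$ are zero.
The edge homomorphism $H^i(\RP^\infty)\ra H^i(DQ_n)$ is therefore
bijective for $i<n$ and injective for $i=n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $L$ be the system of spaces $NU\times NV$, indexed by pairs of
covers of $Y$ and $Y'$, and let $K=\cN(Y\times Y')$.  Since
$NU\times NV=N(U\times V)$, there is a map of colimits
$\theta\colon G^*(L)\ra G^*(K)$, natural in the spectrum $G$.

By the K\"unneth formula for spaces and (1), we have
$H^*(L)=H^*(Y)\otimes H^*(Y')$ and $H^*(K)=H^*(Y\times Y')$.  Under
these identifications $\theta$ is the external product, which is an
isomorphism by (5).  Lemma~\ref{lem:five}(b), applied to $\Sigma^qE$
with $n$ large, shows that $\theta\colon E^q(L)\ra E^q(K)$ is
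injective.  The given class is zero in $E^q(K)$ by hypothesis.  It is
thus zero in $E^q(L)$, which is the assertion.
\end{proof}


\end{document}
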